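\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Constraints on new physics from the unitarity triangle
independent of the $|V_{cb}|$ puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Unitarity Triangle analysis beyond the Standard Model in
closed form and isolate the constraints that do not depend on
semileptonic $B$ decays. For arbitrary New Physics in $\Delta F=2$
amplitudes they are three relations among the five usual parameters.
With Minimal Flavour Violation they fix the whole CKM matrix, giving
$|V_{cb}|=(42.5\pm0.8)\times10^{-3}$, together with the shift of the box
function, $\delta S_0=-0.06\pm0.15$. At 95\% CL the scale of Minimal
Flavour Violation exceeds 8.4 TeV with no semileptonic $B$ input,
9.6 TeV if at least one of the two conflicting determinations of
$|V_{cb}|$ is right, and 10.7 TeV if the inclusive one is.
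\end{abstract}

\maketitle

Twenty years ago, Bona {\it et al.}~\cite{source} showed that the
Unitarity Triangle (UT) and the New Physics (NP) contributions to meson
mixing could be determined together with good precision. For Minimal
Flavour Violation (MFV) they bounded the NP scale by $\Lambda>5.9$ TeV.
Later fits~\cite{utfit,sv,ckmfitter} have left less room for departures
from the Standard Model (SM). The strongest limit known to us is that NP
is below 12\% of the $B_s$ mixing amplitude~\cite{ckmfitter}, which
corresponds to $\Lambda>9.2$ TeV. All these fits take $|V_{cb}|$ from
semileptonic decays, whose inclusive~\cite{incl} and
exclusive~\cite{flag} determinations,
\begin{equation}
10^3|V_{cb}|=41.97\pm0.48\quad\text{and}\quad39.46\pm0.53\,,
\label{eq:vcb}
\end{equation}
remain in conflict. The difference moves the predicted mass differences
by 12\%, as much as the limit itself~\cite{debruyn}.

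Three developments now make it possible to do without this input. First,
lattice and sum rule results together give the $B_s$ mixing matrix
element to 3\% and the $SU(3)$ breaking ratio $\xi$ to
0.5\%~\cite{dklr}. Second, the charm contribution to $\varepsilon_K$ has
been brought under control~\cite{bgs} and $\hat B_K$ is known to better
than 1\%~\cite{gjk}. Third, LHCb has measured $\gamma$ to
$2.3^\circ$~\cite{gamma}.

The Universal Unitarity Triangle (UUT)~\cite{uut} fixes the shape of the
triangle in MFV. That $\varepsilon_K$ and $\Delta m_{d,s}$ also relate
its size to the box function is due to Buras and
collaborators~\cite{cmfv}; Blanke and Buras used this to exhibit a
tension in the data of 2016. SM analyses that avoid $|V_{cb}|$ were
developed in Refs.~\cite{ls,bv}. We build on these ideas.

In this Letter, we first treat MFV. We obtain a two-sided bound on NP
free of $|V_{cb}|$ and $|V_{ub}|$, and a stronger one that holds whichever
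value in Eq.~(\ref{eq:vcb}) is right. We then extend the first bound to
non-universal shifts. Finally, we allow for arbitrary NP in all three
meson systems and give the complete set of constraints that survive
without semileptonic $B$ rates.

We assume a unitary $3\times3$ CKM matrix and SM amplitudes for the light
hadron and non-leptonic decays that we use. The inputs are listed in
Tab.~\ref{tab:in}. Their errors are taken as independent and Gaussian,
and are propagated analytically.

We begin with the geometry. Let $\lambda_i=V_{id}V_{is}^*$, choose phases
such that $\lambda_u>0$, and define
\begin{equation}
w=-\frac{V_{td}}{V_{ts}}=re^{-i\theta},\quad
t=\left|\frac{V_{us}}{V_{ud}}\right|,\quad
\zeta=\left|\frac{V_{tb}}{V_{ud}}\right|^2-1 .
\end{equation}
Orthogonality of the row $i=u,c$ to the top row gives
$V_{id}V_{ib}^*V_{tb}=V_{ts}(|V_{id}|^2w-\lambda_i)$. Unitarity also gives
$\lambda_c=|V_{ts}|^2w-\lambda_u$ and
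$|V_{cd}|^2-|V_{ts}|^2=|V_{tb}|^2-|V_{ud}|^2$. Hence, exactly,
\begin{align}
\bar\rho+i\bar\eta&=\frac{t-w}{t+\zeta w}\,,\qquad
\beta=\theta+\arg(t+\zeta w)\,,\label{eq:apex}\\
|V_{cb}|&=|V_{ts}|\,\frac{|V_{ud}|^2\,|t+\zeta w|}{|V_{cd}V_{tb}|}\,.
\label{eq:size}
\end{align}
The moduli $|V_{tb}|^2=0.99818$ and $|V_{cd}|=0.22488$ depend very weakly
on the solution and follow from unitarity after one iteration.

With $N=G_F^2M_W^2/(6\pi^2)$, the mass differences are
\begin{equation}
\Delta m_q=N M_{B_q}f_{B_q}^2\hat B_q\,F_q\,|V_{tb}V_{tq}|^2 ,
\end{equation}
where $F_q$ is the modulus of the short-distance coefficient. Its SM
value is $F_0=0.99\,\eta_BS_0(x_t)=1.258$, with an error of 1.95\%; the
factor $0.990(4)$ is the electroweak correction~\cite{ew}. Introducing
\begin{align}
r_0&=\xi\sqrt{\frac{\Delta m_dM_{B_s}}{\Delta m_sM_{B_d}}}=0.20436\,,
\nonumber\\
\tau&=\frac{r_0\,\Delta m_s}{NM_{B_s}f_{B_s}^2\hat B_s|V_{tb}|^2}
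=4.378\times10^{-4},
\end{align}
we have
\begin{equation}
r=r_0\sqrt{F_s/F_d}\,,\qquad
|\lambda_t|=r|V_{ts}|^2=\tau/\sqrt{F_dF_s}\,.
\label{eq:sides}
\end{equation}
The $\Delta S=2$ Hamiltonian of Ref.~\cite{bgs} is proportional to
$\eta_{tt}S_0\lambda_t^2+2\eta_{ut}{\cal S}_{ut}\lambda_u\lambda_t$, plus
a real term. Here ${\cal S}_{ut}=S_0(x_c)-S_0(x_c,x_t)=-1.968\times
10^{-3}$, and we drop a 0.2\% charm correction to the first term. Taking
the imaginary part with $\lambda_t=-|\lambda_t|e^{-i\theta}$ gives
\begin{equation}
E=|\lambda_t|\sin\theta\,\big(RF_K|\lambda_t|\cos\theta+P\big),
\label{eq:eps}
\end{equation}
where $F_K=F_0$ in the SM, $R=\eta_{tt}/\eta_B$, and
\begin{align}
E&=\frac{\sqrt2\,\Delta m_K|\varepsilon_K|}
{\kappa_\varepsilon NM_Kf_K^2\hat B_K}=8.469\times10^{-8},\nonumber\\
P&=\lambda_u\eta_{ut}|{\cal S}_{ut}|=1.734\times10^{-4}.
\end{align}

\begin{table}[t]
\begin{center}
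\begin{tabular}{@{}lll}
\hline\hline
Input & Value & Ref.\\ \hline
$\Delta m_d,\ \Delta m_s$ [ps$^{-1}$] & $0.5069(19),\ 17.766(6)$ & \cite{pdg}\\
$M_{B_d},\ M_{B_s}$ & $5.27972,\ 5.36693$ & \cite{pdg}\\
$10^3|\varepsilon_K|,\ 10^{15}\Delta m_K$ & $2.228(11),\ 3.484(6)$ & \cite{pdg}\\
$M_K,\ f_K$ & $0.49761,\ 0.1557(3)$ & \cite{pdg,flag}\\
$10^5G_F,\ M_W$ & $1.166379,\ 80.369$ & \cite{pdg}\\
$\bar m_c,\ \bar m_t$ & $1.273(5),\ 162.8(6)$ & \cite{pdg}\\
$|V_{us}|,\ |V_{ud}|$ & $0.2250(7),\ 0.97435$ & \cite{pdg}\\
$f_{B_s}^2\hat B_s$ & $1.519\times0.0452(14)$ & \cite{dklr}\\
$\xi$ & $1.200(6)$ & \cite{dklr}\\
$\hat B_K$ & $0.7627(60)$ & \cite{gjk}\\
$\kappa_\varepsilon$ & $0.94(2)\times1.010(3)$ & \cite{kappa}\\
$\eta_B,\ \eta_{ut}$ & $0.551(10),\ 0.402(5)$ & \cite{bjw,bgs}\\
$\beta^{\rm obs}\,[^\circ]$ & $22.58(56)$ & \cite{pdg,fnw}\\
$\beta_s^{\rm obs}\,[^\circ]$ & $1.49(42)$ & \cite{phis}\\
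$\gamma\,[^\circ]$ & $63.2(2.3)$ & \cite{gamma}\\
\hline\hline
\end{tabular}
\end{center}
\caption{Inputs, in powers of GeV unless stated. They give
$S_0(x_t)=2.307(13)$. The phases correspond to $\sin2\beta=0.709(11)$ and
$\phi_s=-0.052(13)$, with penguin errors of $0.34^\circ$ on $\beta$ and
7 mrad on $\phi_s$ added in quadrature.}
\label{tab:in}
\end{table}

The ratio $R$ needs a comment. The top-scale matching gives $\eta_{tt}$
an error of 4.2\%~\cite{bgs}, and $\eta_{tt}$ and $\eta_B$ are often
treated as independent inputs. However, with five active flavours the
$\Delta S=2$ and $\Delta B=2$ operators have the same coefficient and the
same QCD renormalization. The top-scale matching therefore cancels in $R$
to all orders in QCD, as is implicit in Ref.~\cite{bjw}, and only the $b$
and $c$ thresholds remain. For $f$ flavours the invariant coefficient is
$C(\mu)/b_f(\mu)$, where
\begin{equation}
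b_f=\alpha_s^{-6/(33-2f)}\left(1+J_f\frac{\alpha_s}{4\pi}\right)
\end{equation}
and $J_{3,4,5}=1.895,\,1.792,\,1.627$~\cite{bjw}. At this order $C(\mu)$
is continuous across thresholds. With $\alpha_s(m_b)=0.225$ and
$\alpha_s(m_c)=0.39$,
\begin{equation}
R=\frac{b_5(m_b)}{b_4(m_b)}\,\frac{b_4(m_c)}{b_3(m_c)}=1.043\pm0.006\,,
\end{equation}
the error being the whole next-to-leading correction.

In MFV at small $\tan\beta$, NP adds no phase, leaves the charm term $P$
unchanged and gives $F_d=F_s=F_K\equiv F$~\cite{mfv,source}. Then $r=r_0$
and $\beta=\beta^{\rm obs}$, and Eq.~(\ref{eq:apex}) yields
$\theta=23.58^\circ$ and $t+\zeta w=0.24056-0.00420\,i$. Since
$F|\lambda_t|=\tau$, Eq.~(\ref{eq:eps}) is linear in the remaining
unknown:
\begin{equation}
|\lambda_t|=\frac{E}{\sin\theta\,(R\tau\cos\theta+P)}\,,\qquad
F=\frac{\tau}{|\lambda_t|}\,.
\label{eq:sol}
\end{equation}
We find $|\lambda_t|=3.576\times10^{-4}$ and $F=1.224$.
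Equations~(\ref{eq:apex}), (\ref{eq:size}) and (\ref{eq:sides}) now give
the CKM parameters of Tab.~\ref{tab:uut}. They do not depend on $F$,
$\eta_B$ or $S_0$. The value of $\gamma$, which agrees with
Ref.~\cite{kklr}, is confirmed by the direct measurement.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}cccc}
\hline\hline
Parameter & Output & Parameter & Output\\ \hline
$\bar\rho$ & $0.175\pm0.006$ & $\bar\eta$ & $0.343\pm0.008$\\
$\gamma\,[^\circ]$ & $62.9\pm0.8$ & ${\rm Im}\lambda_t\,[10^{-5}]$ & $14.3\pm0.5$\\
$|V_{cb}|\,[10^{-3}]$ & $42.53\pm0.85$ & $|V_{ub}|\,[10^{-3}]$ & $3.78\pm0.08$\\
$|V_{ts}|\,[10^{-3}]$ & $41.8\pm0.8$ & $|V_{td}|\,[10^{-3}]$ & $8.55\pm0.17$\\
\hline\hline
\end{tabular}
\end{center}
\caption{CKM parameters for an arbitrary universal shift of the box
function, from $|V_{us}|$, $\beta$, $\Delta m_d$, $\Delta m_s$ and
$\varepsilon_K$ alone.}
\label{tab:uut}
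\end{table}

To obtain the errors, let $p=R\tau\cos\theta/(R\tau\cos\theta+P)=0.707$.
Differentiating Eqs.~(\ref{eq:sol}) and (\ref{eq:apex}), with angles in
radians,
\begin{align}
\delta\ln F&=(1+p)\,\delta\ln\tau+(\cot\theta-p\tan\theta)\,\delta\theta
\nonumber\\
&\quad+p\,\delta\ln R+(1-p)\,\delta\ln P-\delta\ln E\,,\label{eq:dF}\\
\delta\theta&=1.042\,\delta\beta+0.0175\,\delta\ln r\,,\label{eq:dth}\\
\delta\gamma&=0.222\,\delta\beta+2.219\,\delta\ln(r/t)\,.\label{eq:dg}
\end{align}
The resulting budget is given in Tab.~\ref{tab:err}. Second-order terms
are below 0.002 for a $2\sigma$ change of any input. For $c=\ln(F/F_0)$
and $v=\ln|V_{cb}|^2$ the variances are $42.7\times10^{-4}$ and
$15.9\times10^{-4}$, and the covariance is $-22.6\times10^{-4}$. Thus
\begin{equation}
c=-0.028\pm0.065\,,\qquad\delta S_0=-0.06\pm0.15\,,
\label{eq:c}
\end{equation}
where $\delta S_0=(F-F_0)/\eta_B=2.284\,(e^c-1)$. This is twice as
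precise as the value $-0.12\pm0.32$ of Ref.~\cite{source}, and uses
neither $|V_{cb}|$ nor $|V_{ub}|$.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}lccc}
\hline\hline
Input $x$ & $10^2\sigma_x$ & $\partial c/\partial x$ & $\partial v/\partial x$\\ \hline
$\ln(f_{B_s}^2\hat B_s)$ & 3.10 & $-1.707$ & $0.707$\\
$\ln r_0$ & 0.53 & $1.742$ & $-1.662$\\
$\beta^{\rm obs}$ & 0.98 & $2.066$ & $-2.101$\\
$\ln E$ & 2.38 & $-1$ & $1$\\
$\ln R$ & 0.6 & $0.707$ & $-0.707$\\
$\ln P$ & 1.5 & $0.293$ & $-0.293$\\
$\ln F_0$ & 1.95 & $-1$ & $0$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Error budget for $c=\ln(F/F_0)$ and $v=\ln|V_{cb}|^2$.}
\label{tab:err}
\end{table}

We can now bring back Eq.~(\ref{eq:vcb}) without averaging its two
entries or choosing between them. For each determination $k$, let
$\Delta_k$ be its value of $v$ minus that of Tab.~\ref{tab:uut}, and let
$s_k^2$ be the variance of this difference. Minimizing over the true
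$|V_{cb}|$ leaves
\begin{equation}
\chi_k^2(c)=\frac{\Delta_k^2}{s_k^2}+\frac{(c-c_k)^2}{\sigma_k^2}\,,
\end{equation}
with $c_k=-0.028-0.00226\,\Delta_k/s_k^2$ and
$\sigma_k^2=0.00427-0.00226^2/s_k^2$. If determination $k$ is unbiased,
$\chi_k^2$ at the true $c$ follows a $\chi^2$ distribution with two
degrees of freedom. The set
\begin{equation}
\{c:\ \min_k\chi_k^2(c)\le5.99\}
\label{eq:set}
\end{equation}
therefore contains the true value with probability at least 95\%,
provided one of the two determinations is unbiased. The other may be
wrong by any amount.

For the exclusive value, $\Delta=-0.150$ and $s=0.048$, so
$\chi^2\ge9.7$ and nothing is contributed to the set. The same is true
for the average $39.8(6)\times10^{-3}$ of Ref.~\cite{pdg}, for which
$\chi^2\ge7.1$. For the inclusive value, $\Delta=-0.027$ and $s=0.046$,
which gives $c_k=0.001$ and $\sigma_k=0.043$. The set (\ref{eq:set}) is
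then $|c-0.001|\le0.102$.

We convert to a scale through $|\delta S_0|=(4.8\ {\rm TeV}/\Lambda)^2$,
the normalization of Refs.~\cite{mfv,source}, taking the less constrained
sign. At 95\% CL,
\begin{align}
-0.33<\delta S_0<0.24\,,&\quad\Lambda>8.4\ {\rm TeV}\,,\label{eq:b1}\\
-0.22<\delta S_0<0.25\,,&\quad\Lambda>9.6\ {\rm TeV}\,,\label{eq:b2}\\
-0.18<\delta S_0<0.20\,,&\quad\Lambda>10.7\ {\rm TeV}\,.\label{eq:b3}
\end{align}
The first line uses no semileptonic $B$ input. The second assumes that at
least one entry of Eq.~(\ref{eq:vcb}) is right, and the third that the
inclusive one is. In this normalization the $B_s$ limits of
Refs.~\cite{sv} and \cite{ckmfitter} correspond to about 6.5 and 9.2 TeV.
Equation~(\ref{eq:b2}) exceeds both without relying on an average of
conflicting measurements.

At large $\tan\beta$ the common coefficient $F_d=F_s=F_0e^{c_B}$ can
differ from $F_K=F_0e^{c_K}$. As in Ref.~\cite{source}, we leave scalar
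operators aside. Inserting $|\lambda_t|=\tau/F_s$ in Eq.~(\ref{eq:eps})
gives the exact relation
\begin{equation}
c_B=c+\ln\left(1-p+p\,e^{c_K-c_B}\right),
\label{eq:large}
\end{equation}
where $c$ is the quantity determined in Eq.~(\ref{eq:c}). Suppose that
$|\delta S_0^K|\le|\delta S_0^B|$. If $c_B>0$, then $c_K\le c_B$, the
logarithm is not positive and $c_B\le c$. If $c_B<0$, the same argument
gives $c_B\ge c$. In both cases $c_B$ lies between zero and $c$, so
Eq.~(\ref{eq:b1}) holds for $\delta S_0^B$ in this whole class of models.
Some such condition is necessary, because Eq.~(\ref{eq:large}) has a flat
direction at $c_K\simeq2.4\,c_B$.

We now allow for arbitrary NP. In the notation of Ref.~\cite{source},
$F_q=C_{B_q}F_0$, $\beta^{\rm obs}=\beta+\phi_{B_d}$ and
$\beta_s^{\rm obs}=\beta_s-\phi_{B_s}$, while $C_{\varepsilon_K}$
multiplies the SM expression for $\varepsilon_K$. Given $C_{B_s}/C_{B_d}$
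and $\phi_{B_d}$, Eqs.~(\ref{eq:sides}) and (\ref{eq:apex}) fix $w$ and
the apex. Three observables remain to be matched. With
$\bar C=\sqrt{C_{B_d}C_{B_s}}$, they require
\begin{align}
C_{\varepsilon_K}&=\frac{EF_0\,\bar C^2}
{\tau\sin\theta\,(R\tau\cos\theta+P\bar C)}\,,\label{eq:g1}\\
\gamma&=\arg\frac{t-w}{t+\zeta w}\,,\label{eq:g2}\\
\phi_{B_s}&=\beta_K-\arg(t+\zeta w)-\beta_s^{\rm obs}\,.\label{eq:g3}
\end{align}
In the last line we used
$\beta+\beta_s=\arg(\lambda_c/\lambda_t)=\theta+\beta_K$, where
$\beta_K=\arg(-\lambda_c/\lambda_u)=0.04^\circ$.

These observables imply no further constraint. Indeed, take any CKM
matrix with the measured $|V_{us}|$ and $\gamma$. The five NP parameters
can then be chosen, uniquely on the branch of phases containing the SM,
to reproduce $\Delta m_d$, $\Delta m_s$, $\varepsilon_K$ and the two
mixing phases. The solutions thus form a surface with coordinates
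$|V_{cb}|$ and $|V_{ub}/V_{cb}|$, and Eqs.~(\ref{eq:g1})--(\ref{eq:g3})
are its equations.

Let $c_q=\ln C_{B_q}$ and $c_\varepsilon=\ln C_{\varepsilon_K}$. We expand
using Eqs.~(\ref{eq:dF})--(\ref{eq:dg}), with $\delta\beta=-\phi_{B_d}$
and $\delta\ln r=(c_s-c_d)/2$, and obtain
\begin{align}
c_\varepsilon-0.87c_d-0.84c_s-2.07\phi_{B_d}&=0.028\pm0.065\,,
\label{eq:i1}\\
c_s-c_d-0.20\,\phi_{B_d}&=0.004\pm0.038\,,\label{eq:i2}\\
\phi_{B_s}+0.04\,\phi_{B_d}&=-0.45^\circ\pm0.42^\circ .\label{eq:i3}
\end{align}
Phases are in radians in the first two lines. In the third we dropped
$0.009(c_s-c_d)$, which is negligible by the second.

These relations apply to $\Delta F=2$ NP with any chirality and any
phases, even if it also alters $b\to c\ell\nu$ and $b\to u\ell\nu$. For
example, NP that leaves $B_d$ mixing untouched must have
$C_{B_s}=1.00\pm0.04$, whatever it does to kaons. In models with a common
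phase $\phi_{B_d}=\phi_{B_s}$ and no new kaon phase, as in general MFV or
$U(2)^3$~\cite{gmfv}, Eq.~(\ref{eq:i3}) fixes that phase to
$-0.43^\circ\pm0.40^\circ$. Equation~(\ref{eq:large}) then holds with
$c=-0.012\pm0.067$.

To locate a point on the surface one must choose semileptonic inputs. In
Tab.~\ref{tab:NP} we do so for the inclusive and exclusive cases
separately, following Ref.~\cite{debruyn}. The two columns differ by 0.29
in $C_{\varepsilon_K}$. Yet both reproduce the central values of
Eqs.~(\ref{eq:i1}) and (\ref{eq:i2}) to within 0.01, which checks the
expansion.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}cccc}
\hline\hline
Parameter & Ref.~\cite{source} & Inclusive & Exclusive\\ \hline
$C_{B_d}$ & $1.25\pm0.43$ & $1.00\pm0.06$ & $1.13\pm0.07$\\
$\phi_{B_d}\,[^\circ]$ & $-2.9\pm2.0$ & $-2.7\pm1.8$ & $-0.7\pm1.2$\\
$C_{B_s}$ & $1.13\pm0.35$ & $1.00\pm0.04$ & $1.13\pm0.05$\\
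$\phi_{B_s}\,[^\circ]$ & $-3\pm19$ & $-0.3\pm0.4$ & $-0.4\pm0.4$\\
$C_{\varepsilon_K}$ & $0.92\pm0.16$ & $0.94\pm0.07$ & $1.23\pm0.08$\\
\hline\hline
\end{tabular}
\end{center}
\caption{NP parameters on the branch containing the SM, from the exact
equations. We use Eq.~(\ref{eq:vcb}) together with
$10^3|V_{ub}|=4.13(26)$~\cite{pdg} (inclusive) or $3.61(14)$~\cite{flag}
(exclusive).}
\label{tab:NP}
\end{table}

We close with the limits of these results. The numerical gain over
Ref.~\cite{ckmfitter} is modest and owes something to newer inputs; the
main gain is the weaker assumption on $|V_{cb}|$. The numbers of the 2025
update in Ref.~\cite{utfit} were not available to us, and we make no
comparison with them. For arbitrary NP we sharpen three combinations,
while the individual parameters remain limited by the semileptonic data.

Our bounds also depend on two theoretical errors. Assigning to $\eta_B$
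the 4.2\% error of Ref.~\cite{bgs} would lower
Eqs.~(\ref{eq:b1})--(\ref{eq:b3}) to 7.9, 8.3 and 9.2 TeV, leaving
Tab.~\ref{tab:uut} unchanged. Replacing the average of Ref.~\cite{dklr}
by the HPQCD values alone, $f_{B_s}\hat B_s^{1/2}=256.1(5.7)$ MeV and
$\xi=1.216(16)$~\cite{hpqcd}, would give $c=0.07\pm0.09$ and
$\Lambda>6.0$ TeV in Eq.~(\ref{eq:b1}). The exclusive $|V_{cb}|$ would
then no longer be rejected. The $B_s$ matrix element accounts for two
thirds of the variance of $c$, so a new lattice calculation would
directly sharpen this test, whatever the outcome of the $|V_{cb}|$
puzzle.

\end{document}
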